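\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of splash singularities for the\\ free boundary incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano that the interface of a 2D water wave can touch itself in finite time, in a splash or a splat. The necessary local existence theorem is proved in full, by means of Fourier series and the Leibniz rule.
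\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Problem}

This paper gives an elementary proof that a periodic two-dimensional water wave can run into itself in finite time.

We identify $\RR^2$ with $\CC$ and put $\T=\RR/2\pi\mathbb{Z}$. The water fills an infinitely deep open region $\Omega(t)$, bounded by a curve $z(\al,t)$, $\al\in\RR$, with $z(\al,t)-\al$ of period $2\pi$. Its velocity $v$ and pressure $p$ have period $2\pi$ in $x$ and obey
\begin{align}
\operatorname{div}v=\operatorname{curl}v&=0 &&\text{in }\Omega(t),\label{e1}\\
v_t+(v\cdot\nabla)v&=-\nabla(p+gy) &&\text{in }\Omega(t),\label{e2}\\
p&=0 &&\text{on }\pa\Omega(t),\label{e3}\\
z_t&=v(z,t)+c\,z_\al .\label{e4}
\end{align}
Here $g>0$ is gravity, and the real function $c(\al,t)$ only fixes the parametrization. At great depth we ask that
\begin{equation}\label{e5}
p+gy\ \text{ be bounded},\qquad \int_{\Omega(t)\cap\{|x|<\pi\}}|v|^2\,dx\,dy<\infty .
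\end{equation}
We write $u_{normal}$ for the component of $v(z,t)$ along the outer normal $iz_\al/|z_\al|$. The \emph{arc-chord constant} of the interface is
\[
\inf_{\al\neq\beta}\frac{|z(\al,t)-z(\beta,t)|}{|\al-\beta|},
\]
and the \emph{arc-chord condition} says that it is positive.

We recall the earlier work. Wu \cite{Wu1} proved short-time existence in Sobolev spaces under the arc-chord condition. Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG} showed that this condition can fail in finite time, at a point (a \emph{splash}) or along an arc (a \emph{splat}). They start from the singular curve, separate it, and reverse time. To solve the equations they open the curve with a square root and adapt the vortex sheet estimates of \cite{CCG}. This takes a long chain of cancellations and a regularization with three parameters. Coutand and Shkoller \cite{CS} gave another proof, valid in 3D and with vorticity, which rests on their Lagrangian existence theory.

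The closest works to ours use conformal variables. Hunter, Ifrim and Tataru \cite[after Theorem 1]{HIT} and Wu \cite[after Theorem 2.3]{Wu2} observed that the equations in these variables are indifferent to self-intersections, and Wu pointed out the link with the splash. This observation moves the whole difficulty into a local existence theorem. Wu proves such a theorem through a quasilinear equation of second order in time and estimates for singular integral commutators. The proof in \cite{HIT} uses the linearized equation and estimates of Coifman--Meyer type; see \cite{IWZ} for a recent quasiperiodic version. Those papers also obtain uniqueness, and \cite{HIT,IWZ} allow rougher data. Neither is needed for the splash. We use none of these existence theorems, and prove the one we need in Section \ref{S3}.

\subsection{Elementary Fourier Analysis}

For $f=\sum_{n\in\mathbb Z}\hat f_ne^{-in\al}$ let $\|f\|_s^2=\sum\max(1,|n|)^{2s}|\hat f_n|^2$. We write $f'$ or $\pa f$ for the derivative, and $\int f$ for the mean over $\T$. We use the standard inequalities $\|f\|_{L^\infty}\le\sum|\hat f_n|\le C\|f\|_1$ and
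\begin{equation}\label{prod}
\begin{aligned}
\|fh\|_s&\le C\|f\|_s\|h\|_1 &&(0\le s\le1),\\
\|fh\|_s&\le C_s\big(\|f\|_s\|h\|_1+\|f\|_1\|h\|_s\big)&&(s\ge1).
\end{aligned}
\end{equation}

Call $f\in H^1(\T)$ \emph{holomorphic} if $\hat f_n=0$ for $n<0$. Such a function extends to the closure of $\HH=\{\Im w<0\}$ as $f(w)=\sum \hat f_ne^{-inw}$, and
\begin{equation}\label{decay}
|f(w)-\hat f_0|\le C\|f\|_1\,e^{\Im w}.
\end{equation}
The extension respects products and derivatives. Define
\[
\Pi f=\tfrac12\hat f_0+\sum_{n>0}\hat f_ne^{-in\al},\qquad B(f,h)=\Pi(f\bar h).
\]
The function $B(f,h)$ is holomorphic, and $B$ is the only nonlocal operation in our equations.

\begin{lemma}\label{LB}
Let $f,h\in H^2(\T)$ be holomorphic. On the real line:
\begin{enumerate}
\item[(a)] $f\bar h=B(f,h)+\overline{B(h,f)}$ and $B(f,h)'=B(f',h)+B(f,h')$.
\item[(b)] $\|B(f,h)\|_s\le C\|f\|_s\|h\|_1$ for all $s\ge0$. Here $f,h\in H^1$ suffices.
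\item[(c)] $\Im B(f,f')\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\varphi=\Pi\varphi+\overline{\Pi\bar\varphi}$ for any $\varphi$, and $\Pi$ commutes with $\pa$.

For (b), write $B(f,h)=\sum_{m\ge0}\overline{\hat h_m}\,\Pi(e^{im\al}f)$. The map $f\mapsto\Pi(e^{im\al}f)$ moves coefficients towards the index $0$ and drops those that pass it. Hence it does not increase $\|f\|_s$, and $\|B(f,h)\|_s\le\|f\|_s\sum|\hat h_m|$.

For (c), put $a_n=\hat f_ne^{-in\al}$. Then $B(f,f')=i\sum_{m>n}na_m\bar a_n+\frac i2\sum_n n|a_n|^2$, so
\[
2\Im B(f,f')=\sum_{m,n\ge0}\min(m,n)\,a_m\bar a_n=\sum_{l\ge1}\Big|\sum_{n\ge l}a_n\Big|^2\ge0.\qedhere
\]
\end{proof}

\subsection{Main Results}

We prove the following statement, which is Theorem 1.1 of \cite{CCFGG}. Splash curves are described in Definition \ref{Dsplash}.

\begin{theorem}\label{Tmain}
Let $z^0$ be a splash curve, with $z^0(\al_1)=z^0(\al_2)$ and $\al_1\ne\al_2$. Let $u^0_{normal}\in H^4(\T)$ be real, and suppose that
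\begin{equation}\label{hyp}
\int_\T u^0_{normal}\,|z^0_\al|\,d\al=0,\qquad u^0_{normal}(\al_1)<0,\qquad u^0_{normal}(\al_2)<0 .
\end{equation}
Then \eqref{e1}--\eqref{e5} have a solution on some interval $[0,T]$, $T>0$, such that:
\begin{enumerate}
\item[(i)] $z(\al,t)-\al\in C([0,T];H^4(\T))$ and $v(z(\al,t),t)\in C([0,T];H^3(\T))$;
\item[(ii)] $z(\cdot,0)=z^0$ and $u_{normal}(\cdot,0)=u^0_{normal}$;
\item[(iii)] the arc-chord constant is positive for $0<t\le T$ and tends to $0$ as $t\to0$.
\end{enumerate}
\end{theorem}

At the splash point itself $v(\cdot,0)$ has two boundary values, one for each parameter.

We will obtain $\Omega(t)$ as the image of a conformal map $Z(\cdot,t)$ defined on $\HH$. The unknowns are the holomorphic functions $R=1/Z'$ and $u=\bar v\circ Z$. They will solve Dyachenko's cubic system \cite{Dy}:
\begin{equation}\label{sys}
\begin{aligned}
R_t&=F'R-FR',\\
u_t&=-Fu'-R\,B(u,u)'+ig(1-R),
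\end{aligned}
\qquad\text{where } F=B(u,R)-B(R,u).
\end{equation}
Section \ref{S2} checks directly that \eqref{sys} yields water waves. By Lemma \ref{LB}(a),
\begin{equation}\label{Fb}
F=b-R\bar u\ \text{ on }\RR,\qquad\text{where } b=2\Re B(u,R).
\end{equation}

Let $X^s$ be the closed subspace of $H^{s-1/2}\times H^s$ formed by pairs of holomorphic functions of mean zero. We put $U=(R-1,u)$ and abbreviate \eqref{sys} as $U_t=\W(U)$.

\begin{theorem}[Local existence in the half-plane]\label{Tloc}
Let $U^0=(R^0-1,u^0)\in X^4$, and assume that $R^0$ has no zero in $\overline\HH$. Then for some $T>0$ the system \eqref{sys} has a solution
\[
U\in C([0,T];X^{7/2})\cap C^1([0,T];X^{5/2}),\qquad U(0)=U^0,
\]
with $\inf|R|>0$ on $\overline\HH\times[0,T]$. If $U^0$ is $C^\infty$, so is $U$.
\end{theorem}

Several ingredients are borrowed. Time reversal, the square root map and the idea of Lemma \ref{Lsep} come from \cite{CCFGG}. Lemma \ref{LB}(b) is the familiar bound for Toeplitz operators with antiholomorphic symbol. Lemma \ref{LB}(c) is Wu's proof of the Rayleigh--Taylor condition \cite{Wu1}, written in Fourier series. The identities of Lemma \ref{Lid} appear in \cite[Section 1]{HIT}, and our energy is a variant of those in \cite{Wu1,HIT}. Vanishing viscosity is a classical way to construct solutions; see \cite{Ka}.

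Our contribution is an arrangement of these ingredients in which the hard estimates are never needed. It rests on three points.
\begin{itemize}
\item Lemma \ref{LB}(b) alone controls every nonlocal coefficient. The top order terms are then local, and they cancel pointwise.
\item Adding $\ep U''$ to the cubic system preserves both holomorphy and this cancellation. No projection or mollifier has to be commuted with a coefficient.
\item The hypotheses of Theorem \ref{Tmain} give half a derivative more than its conclusion asks for. Compactness therefore yields continuity in time, with no linearized equation or difference estimate.
\end{itemize}
Apart from textbook analysis, the only result we quote is the smooth form of the Riemann mapping theorem.

\subsection{Further Results}

The proof does not use the number of contact points, and it preserves smoothness. It therefore also gives the following.

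\begin{corollary}\label{Cor}
Every splash curve and every splat curve is the interface at some time $T>0$ of a $C^\infty$ water wave that satisfies the arc-chord condition for $0\le t<T$.
\end{corollary}

\section{Splash curves: passage to the half-plane and back}\label{S2}

We list only those requirements of \cite[Definition 2.1]{CCFGG} that we use. All splash and splat curves of that paper are thus included.

\begin{defi}\label{Dsplash}
Consider a curve $z^0:\RR\to\CC$ with the following properties.
\begin{enumerate}
\item $z^0(\al)-\al$ is smooth and $2\pi$-periodic, and $z^0_\al\ne0$.
\item The curve is the boundary of a connected, open, $2\pi$-periodic set $\Omega^0$, which contains one lower half-plane and lies in another. The points $0$ and $\pi$ are outside $\overline{\Omega^0}$.
\item $P(z)=(\tan(z/2))^{1/2}$ has a holomorphic branch on $\Omega^0$ whose boundary values trace a smoothly embedded closed curve $\tilde z(\al)=P(z^0(\al))$, $\al\in\T$.
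\end{enumerate}
Call $\al$ a \emph{contact parameter} if $z^0(\al)=z^0(\beta)$ for some $\beta\neq\al$. The curve is a \emph{splash curve} if, modulo $2\pi$, there are exactly two contact parameters. It is a \emph{splat curve} if they form two disjoint nondegenerate closed arcs of $\T$.
\end{defi}

\begin{lemma}\label{Lmap}
For such a curve there is a conformal bijection $Z^0:\HH\to\Omega^0$, smooth on $\overline\HH$, such that $Z^0(w)-w$ is bounded and $2\pi$-periodic and $(Z^0)'\neq0$ on $\overline\HH$. Moreover $z^0=Z^0\circ\theta$ for a smooth diffeomorphism $\theta$ of $\RR$ with $\theta(\al+2\pi)=\theta(\al)+2\pi$.
\end{lemma}

\begin{proof}
The set $D=\{e^{-iz}:z\in\Omega^0\}\cup\{0\}$ is a bounded domain, and $\pm1\notin\overline D$. With $\eta=e^{-iz}$ we have $P^2=-i(1-\eta)/(1+\eta)$. So at great depth $P$ is a holomorphic function of $\eta$ near $0$. It is therefore $2\pi$-periodic there, and by connectedness in all of $\Omega^0$. Thus $P$ is a holomorphic function of $\eta\in D$, bounded and bounded away from zero. It has the left inverse
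\[
S(\xi)=\frac{1-i\xi^2}{1+i\xi^2}.
\]
Hence it maps $D$ conformally onto a bounded domain $\tilde\Omega$ with boundary $\tilde z(\T)$, which must be the interior of this Jordan curve. On the closure of $\tilde\Omega$ the function $S$ has no pole, because $D$ is bounded, and $S'(\xi)=-4i\xi(1+i\xi^2)^{-2}\ne0$.

We now use the theorems of Riemann and Kellogg--Warschawski \cite[Theorems 3.5 and 3.6]{Po}. The unit disc can be mapped conformally onto the interior of any smoothly embedded closed curve, with $0$ sent to a prescribed point, and the map extends to a $C^\infty$ diffeomorphism of the closures. Choose such a map $\Phi$ onto $\tilde\Omega$ with $S(\Phi(0))=0$, and let $\Psi=S\circ\Phi$. Then $\Psi$ maps the open disc conformally onto $D$, and neither $\Psi'(\zeta)$ nor $\Psi(\zeta)/\zeta$ vanishes on the closed disc. Set
\[
Z^0(w)=w+i\log\frac{\Psi(\zeta)}{\zeta},\qquad \zeta=e^{-iw}.
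\]
We have $e^{-iZ^0(w)}=\Psi(\zeta)$ and $Z^0(w+2\pi)=Z^0(w)+2\pi$, so $Z^0$ maps $\HH$ bijectively onto $\Omega^0$. Also $(Z^0)'=\zeta\Psi'/\Psi\neq0$.

Finally, write the circle diffeomorphism $\Phi^{-1}\circ\tilde z$ as $e^{-i\theta}$. Then $Z^0\circ\theta-z^0$ is continuous with values in $2\pi\mathbb Z$. It vanishes once a multiple of $2\pi$ is added to $\theta$. Since $z^0(\al+2\pi)=z^0(\al)+2\pi$, the increment of $\theta$ over a period is $+2\pi$.
\end{proof}

\paragraph{The initial data.}
Let $z^0$ and $u^0_{normal}$ be as in Theorem \ref{Tmain}. Define
\[
R^0=\frac1{(Z^0)'},\qquad \nu=\frac{u^0_{normal}\circ\theta^{-1}}{|R^0|},\qquad u^0=-2iR^0\,\Pi\nu .
\]
The function $R^0=\Psi/(\zeta\Psi')$ is smooth and holomorphic. It has mean $1$ and no zero in $\overline\HH$. The function $\nu$ is real and lies in $H^4$, and it has mean zero by \eqref{hyp}. Hence $(R^0-1,u^0)\in X^4$. Since $2\Re\Pi\nu=\nu$,
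\begin{equation}\label{normal}
\frac{\Im(R^0\,\overline{u^0})}{|R^0|}=u^0_{normal}\circ\theta^{-1}\quad\text{on }\RR .
\end{equation}
The left side is the component of $\overline{u^0}$ along the unit normal $i\overline{R^0}/|R^0|$.

\paragraph{The moving map.}
Let $(R,u)$ be given by Theorem \ref{Tloc}. Both sides of \eqref{sys} are holomorphic, so the system holds throughout $\overline\HH$. Define
\begin{equation}\label{defZ}
Z(w,t)=Z^0(w)-\int_0^t\frac{F}{R}(w,\tau)\,d\tau,\qquad w\in\overline\HH .
\end{equation}
The first equation of \eqref{sys} says that $(1/R)_t=-(F/R)'$. Therefore
\[
Z'=1/R,\qquad Z_t=-FZ'.
\]
The map $Z$ is $C^1$ on $\overline\HH\times[0,T]$ and holomorphic in $w\in\HH$, and $Z-w$ is bounded and periodic. By \eqref{decay}, $Z'\to1$ uniformly as $\Im w\to-\infty$.

\begin{lemma}\label{Lsep}
For all small $t>0$, the map $Z(\cdot,t)$ is injective on $\overline\HH$.
\end{lemma}

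\begin{proof}
Suppose that $Z(w_n,t_n)=Z(w_n^*,t_n)$, with $w_n\ne w_n^*$ and $0<t_n\to0$. Then $w_n-w_n^*$ is bounded, and $Z'(\cdot,t_n)$ has mean zero on the segment $[w_n,w_n^*]$. Since $Z'\to1$ at great depth, these segments stay in a horizontal strip. After translating by periods and passing to a subsequence, $w_n\to a$ and $w_n^*\to a^*$. We have $a\ne a^*$, for otherwise $Z'(a,0)=0$.

Now $Z^0(a)=Z^0(a^*)$. The map $Z^0$ is injective on $\HH$, and $Z^0(\HH)=\Omega^0$ is disjoint from $Z^0(\RR)=\pa\Omega^0$. So $a$ and $a^*$ are real, and $\theta^{-1}(a)$ and $\theta^{-1}(a^*)$ are contact parameters.

Extend $Z^0$ to a smooth diffeomorphism of a neighborhood of $a$ in $\CC$. For $(w,t)\in\overline\HH\times[0,T]$ near $(a,0)$ we can then write $Z(w,t)=Z^0(\omega(w,t))$, where $\omega$ is $C^1$ and $\omega(w,0)=w$. By \eqref{Fb}, \eqref{normal} and \eqref{hyp},
\[
\Im\omega_t(a,0)=-\Im F(a,0)=|R^0(a)|\,u^0_{normal}(\theta^{-1}(a))<0 .
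\]
Thus $\Im\omega_t<0$ near $(a,0)$. For large $n$ the point $\omega_n=\omega(w_n,t_n)$ therefore satisfies $\Im\omega_n<\Im w_n\le0$. In other words,
\[
Z(w_n,t_n)=Z^0(\omega_n),\qquad \omega_n\in\HH,\qquad \omega_n\to a .
\]
Likewise $Z(w_n^*,t_n)=Z^0(\omega_n^*)$ with $\omega_n^*\in\HH$ and $\omega_n^*\to a^*$. This contradicts the injectivity of $Z^0$ on $\HH$.
\end{proof}

We can now deduce Theorem \ref{Tmain} from Theorem \ref{Tloc}.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Shrink $T$ so that Lemma \ref{Lsep} applies on $(0,T]$. For each $t\in[0,T]$, the map $Z(\cdot,t)$ sends $\HH$ conformally onto a domain $\Omega(t)$. Its boundary is $Z(\RR,t)$: for $t=0$ this is Lemma \ref{Lmap}, and for $t>0$ the map is proper and injective on $\overline\HH$. Put $z(\al,t)=Z(\theta(\al),t)$, and define $v$, $p$ and an auxiliary function $G$ on $\Omega(t)$ by
\[
\bar v\circ Z=u,\qquad p\circ Z=\Re B(u,u)-\tfrac12|u|^2-g\Im w,\qquad G\circ Z=B(u,u)-ig(Z-w).
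\]

\emph{The equations.} The function $\bar v$ is holomorphic, which is \eqref{e1}. So is $G$, and $\Re G=p+\frac12|v|^2+gy$. The chain rule and \eqref{sys} give
\[
\bar v_t\circ Z=u_t+Fu'=-R\,B(u,u)'+ig(1-R)=-\frac{dG}{dz}\circ Z .
\]
Taking conjugates, $v_t=-\nabla\Re G$. This is \eqref{e2}, because $(v\cdot\nabla)v=\nabla\frac12|v|^2$ for irrotational $v$. Lemma \ref{LB}(a) gives $\Re B(u,u)=\frac12|u|^2$ on $\RR$, which is \eqref{e3}. By \eqref{Fb}, $Z_t=\bar u-bZ'$ on $\RR$, which is \eqref{e4} with $c=-(b\circ\theta)/\theta'$. Finally \eqref{e5} holds because $G$ and $Z'$ are bounded and $|u|\le Ce^{\Im w}$.

\emph{Regularity and data.} On $\RR$, both $Z'=1/R$ and $u$ belong to $C([0,T];H^3)$. As $\theta$ is smooth, this gives (i). Lemma \ref{Lmap} and \eqref{normal} give (ii).

\emph{The arc-chord condition.} Fix $t>0$. The quotient $|z(\al,t)-z(\beta,t)|/|\al-\beta|$, extended by $|z_\al|$ on the diagonal, is continuous and positive on $\RR^2$. It is invariant under translation by $(2\pi,2\pi)$ and tends to $1$ as $|\al-\beta|\to\infty$. So its infimum is positive. Its value at $(\al_1,\al_2)$ is $O(t)$, and (iii) follows.
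\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The contact parameters form a proper closed subset of $\T$. Choose a smooth $u^0_{normal}$ that is negative on this set and satisfies the integral condition in \eqref{hyp}. The argument above applies unchanged, and it now gives a $C^\infty$ solution. Replace $(z,v,p)(t)$ by $(z,-v,p)(T-t)$.
\end{proof}

\section{Proof of short-time existence in the half-plane}\label{S3}

We prove Theorem \ref{Tloc} by solving
\begin{equation}\label{visc}
U_t=\W(U)+\ep U'',\qquad 0<\ep\le1,
\end{equation}
and letting $\ep\to0$. First note that
\begin{equation}\label{Wmap}
\W:X^s\to X^{s-1}\ \text{ is bounded and Lipschitz on bounded sets, for every } s\ge3 .
\end{equation}
Indeed, Lemma \ref{LB}(b) bounds $F$ in $H^{s-1/2}$ and $B(u,u)$ in $H^s$. By \eqref{prod}, $\W$ is then a sum of bounded real-multilinear expressions in $U$, with values in $H^{s-3/2}\times H^{s-1}$. Each term on the right of \eqref{sys} is a product of holomorphic functions, one of which has mean zero. So each term is holomorphic and has mean zero.

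\subsection{The Rayleigh--Taylor function in the half-plane}

Alongside $b=2\Re B(u,R)$, introduce the real functions
\[
A=g+2\Im B(u,u'),\qquad M=2\Re\big(B(u,R')-B(R,u')\big).
\]
For a water wave, $A|R|$ is the Rayleigh--Taylor function $-\pa_np$. We only need that $A\ge g$, which is Lemma \ref{LB}(c).

\begin{lemma}\label{Lid}
For every $U\in X^4$ we have, on the real line,
\[
\W(U)=\big(-bR'+|R|^2u'+MR,\ \ -bu'-iAR+ig\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{LB}(a),
\[
b'=2\Re\big(B(u',R)+B(u,R')\big),\qquad 2\Re(u'\bar R)=2\Re\big(B(u',R)+B(R,u')\big).
\]
Hence $b'=u'\bar R+R\bar u'+M$. Substituting $F=b-R\bar u$, we get
\[
F'R-FR'=-bR'+R(b'-R\bar u')=-bR'+|R|^2u'+MR .
\]
In the same way,
\begin{align*}
-Fu'-R\,B(u,u)'&=-bu'+R\big(u'\bar u-B(u',u)-B(u,u')\big)\\
&=-bu'+R\big(\overline{B(u,u')}-B(u,u')\big)=-bu'-i(A-g)R.\qedhere
\end{align*}
\end{proof}

These identities involve no time derivative, so they apply to solutions of \eqref{visc}.

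\subsection{The energy and its a priori estimate}

Let $k\ge4$ be an integer. Theorem \ref{Tmain} needs only $k=4$; larger $k$ serve for smooth data. Put
\[
N_s^2=\|R\|_{s-1/2}^2+\|u\|_s^2=1+\|U\|_{X^s}^2,\qquad
r=\pa^{k-1}R,\qquad q=\pa^ku,\qquad \kappa=\frac{|R|^2}{A}.
\]
Since $r$ is holomorphic, $\int ir'\bar r=\sum_{n\ge1}n|\hat r_n|^2=\|R\|^2_{k-1/2}-1$. The energy is
\[
E_k=1+\int\big(ir'\bar r+\kappa|q|^2\big).
\]
If $\kappa\ge\mu$ with $0<\mu\le1$, then $E_k\ge\mu N_k^2$.

\begin{lemma}\label{Len}
Let $U$ be a smooth solution of \eqref{visc} with $N_4\le K$. Then
\[
\|U_t\|_{X^2}+\|\kappa_t\|_{L^\infty}\le C,\qquad \frac{d}{dt}E_k\le CN_k^2,
\]
where $C$ depends only on $k$, $K$ and $g$.
\end{lemma}

\begin{proof}
\emph{The coefficients.} Lemma \ref{LB}(b) and \eqref{prod} give, for $2\le j\le k$,
\begin{equation}\label{coef}
\|b\|_j+\|A\|_j+\big\||R|^2\big\|_{j-1/2}+\|MR\|_{j-1/2}\le CN_j .
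\end{equation}
Taking $j=4$ and using $A\ge g$, we see that $b$ and $\kappa$ are bounded in $C^2$. By \eqref{visc} and \eqref{Wmap}, $\|U_t\|_{X^2}\le C$. Hence $R_t$ is bounded in $H^1$, and by Lemma \ref{LB}(b) so is $A_t=2\Im\big(B(u_t,u')+B(u,u_t')\big)$. Thus $|\kappa_t|\le C$.

\emph{The differentiated equations.} By Lemma \ref{Lid} and the Leibniz rule,
\begin{equation}\label{rq}
\begin{aligned}
r_t&=-br'+|R|^2q+\ep r''+e_1,\\
q_t&=-bq'-iAr'+\ep q''+e_2,
\end{aligned}
\end{equation}
where
\begin{align*}
e_1&=\pa^{k-1}(MR)+\sum_{j=1}^{k-1}\binom{k-1}{j}\big(\pa^j|R|^2\,\pa^{k-j}u-\pa^jb\,\pa^{k-j}R\big),\\
e_2&=-\sum_{j=1}^{k}\binom kj\big(\pa^jb\,\pa^{k+1-j}u+i\,\pa^jA\,\pa^{k-j}R\big).
\end{align*}
We claim that
\begin{equation}\label{err}
\|e_1\|_{1/2}+\|e_2\|_0\le CN_k .
\end{equation}
For $\pa^{k-1}(MR)$ and for the terms with $j=k$, this follows from \eqref{coef} and the boundedness of $u'$ and $R$. For $1\le j\le k-1$, the first line of \eqref{prod} bounds the four products by constant multiples of
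\[
\big\|\pa^j|R|^2\big\|_{1/2}\|\pa^{k-j}u\|_1,\quad
\|\pa^jb\|_1\|\pa^{k-j}R\|_{1/2},\quad
\|\pa^jb\|_1\|\pa^{k+1-j}u\|_0,\quad
\|\pa^jA\|_1\|\pa^{k-j}R\|_0 .
\]
By \eqref{coef}, each is at most $CN_{j+1}N_{k+1-j}$. H\"older's inequality shows that $\log N_s$ is convex in $s$, so $N_{j+1}N_{k+1-j}\le N_2N_k\le KN_k$. This proves \eqref{err}.

\emph{The energy identity.} We have
\[
\frac d{dt}E_k=2\Re\int\big(ir'\,\overline{r_t}+\kappa\,\bar q\,q_t\big)+\int\kappa_t|q|^2 .
\]
The last integral is at most $CN_k^2$. In the first we insert the four columns of \eqref{rq} in turn. As $b$ is real, the transport terms give
\[
-2\Re\int\big(ib|r'|^2+\kappa b\,\bar qq'\big)=\int(\kappa b)'|q|^2\le CN_k^2 .
\]
The coupling terms cancel, by the choice of $\kappa$:
\[
2\Re\int i\big(|R|^2-\kappa A\big)r'\bar q=0 .
\]
As $\kappa\ge0$, the viscous terms give
\[
-2\ep\sum_{n\ge1}n^3|\hat r_n|^2-2\ep\int\kappa|q'|^2+\ep\int\kappa''|q|^2\le CN_k^2 .
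\]
The remainders give at most $2\|r\|_{1/2}\|e_1\|_{1/2}+C\|q\|_0\|e_2\|_0$, and this is at most $CN_k^2$ by \eqref{err}.
\end{proof}

\subsection{Construction of the solution (Theorem \ref{Tloc})}

\emph{Step 1: fixed $\ep$.} Write \eqref{visc} as
\[
U(t)=e^{\ep t\pa^2}U^0+\int_0^te^{\ep(t-\tau)\pa^2}\,\W(U(\tau))\,d\tau .
\]
The operator $e^{\ep t\pa^2}$ multiplies the $n$th coefficient by $e^{-\ep tn^2}$. So it maps $X^s$ to $X^{s+\delta}$ with norm at most $C_\delta(\ep t)^{-\delta/2}$, which is integrable at $t=0$ when $0\le\delta<2$.

Take $\delta=1$. By \eqref{Wmap}, the contraction principle gives a solution that is continuous in $X^4$, for a time depending only on $\ep$, $g$ and a bound for $\|U^0\|_{X^4}$. It can thus be continued as long as $N_4$ stays bounded.

Next take $\delta=3/2$. If $U$ is continuous in $X^s$, then the integral term is continuous in $X^{s+1/2}$. Repeating this from positive initial times shows that $U$ is smooth in $\al$ for $t>0$. The equation then gives smoothness in $t$. If $U^0$ is smooth, the same holds up to $t=0$.

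\emph{Step 2: a time independent of $\ep$.} The numbers
\[
\mu=\min\Big\{1,\ \tfrac12\min_\T\kappa(\cdot,0)\Big\}>0,\qquad K^2=\frac{E_4(0)+2}{\mu}
\]
depend only on $U^0$ and $g$, and $N_4(0)<K$. Let $C$ be the constant of Lemma \ref{Len} for this $K$ and $k=4$. Put $T=\min\{\mu,K^{-2}\}/C$.

Suppose that $t\le T$ and $N_4\le K$ on $[0,t]$. Both $E_4$ and $\kappa$ are continuous up to time $0$, so the lemma gives
\[
\kappa(\cdot,t)\ge2\mu-Ct\ge\mu,\qquad \mu N_4(t)^2\le E_4(t)\le E_4(0)+CK^2t<\mu K^2 .
\]
Thus $N_4$ cannot reach $K$ by time $T$. The solution, which we now call $U^\ep$, exists on $[0,T]$ and satisfies $N_4\le K$ and $\kappa\ge\mu$ there. If $U^0$ is smooth, the lemma also gives $\frac d{dt}E_k\le C_k\mu^{-1}E_k$ for every $k$. In that case $U^\ep$ is bounded in every $X^k$ on $[0,T]$, uniformly in $\ep$.

\emph{Step 3: the limit.} The functions $U^\ep$ are bounded in $X^4$ and uniformly Lipschitz in time with values in $X^2$. By interpolation they are equicontinuous in $X^{7/2}$, and $X^4$ embeds compactly in that space. By the Arzel\`a--Ascoli theorem, they converge to some $U$ in $C([0,T];X^{7/2})$ along a sequence $\ep\to0$. Since $\ep(U^\ep)''\to0$ in $X^2$, \eqref{Wmap} gives
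\[
U(t)=U^0+\int_0^t\W(U(\tau))\,d\tau .
\]
Hence $U\in C^1([0,T];X^{5/2})$, and $U$ solves \eqref{sys}. For smooth data the convergence holds in every $X^k$ by interpolation, so $U$ is smooth.

Finally, $R^0$ is periodic, has no zero in $\overline\HH$ and tends to $1$ at great depth, so $\inf_{\overline\HH}|R^0|>0$. Also
\[
\sup_{\overline\HH}|R(\cdot,t)-R^0|\le C\|R(\cdot,t)-R^0\|_1\le Ct .
\]
After shrinking $T$, we have $\inf|R|>0$ on $\overline\HH\times[0,T]$. This proves Theorem \ref{Tloc}, and with it Theorem \ref{Tmain} and Corollary \ref{Cor}.\qed

\end{document}
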